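\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Int}{\operatorname{Int}}

\title{Intersectional pairs of $n$-links in spheres of prescribed knot types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let two $(n+2)$-spheres meet transversely in $S^{n+4}$. Each is a knot in $S^{n+4}$, and their intersection is a submanifold of each. For $n\ge2$ we determine all 4-tuples that arise in this way when the intersection is a disjoint union of spheres. The two knot types are arbitrary. The only restriction on the two $n$-links is that corresponding components have the same Arf invariant if $n=4m+1$, and the same signature if $n=4m+3$. The one-component case answers a question of Ogasa. For general submanifolds no theorem of this form holds: realizability is not transitive, and it can force one of the spheres to be knotted.
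\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that $(n+2)$-spheres $S_1,S_2\subset S^{n+4}$ meet transversely in $M$. We then see four submanifolds of codimension two, namely $M\subset S_i$ and $S_i\subset S^{n+4}$ for $i=1,2$. Ogasa \cite{O1} determined which pairs of $n$-knots occur as the first two. He asked which 4-tuples occur, and what happens when $M$ is not a sphere. We answer the first question, for links with any number of components. We also show that the second has no answer of the same form.

All manifolds are smooth and oriented, and corners are rounded without comment. An \emph{$n$-submanifold} is a nonempty closed $n$-dimensional submanifold of $S^{n+2}$ with ordered components. Two are \emph{equivalent} if they correspond under a diffeomorphism of $S^{n+2}$ that preserves all orientations and the order. An \emph{$n$-link} is an $n$-submanifold whose components are PL homeomorphic to $S^n$. The complement of an open disc in such a component is a disc. An \emph{$n$-knot} is a connected $n$-link, and it is \emph{slice} if it bounds a smooth disc in $D^{n+3}$. The letters $X_1,X_2$ denote $(n+2)$-knots diffeomorphic to the standard sphere, and $T$ is the trivial $(n+2)$-knot.

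\begin{definition}
Let $M_1,M_2$ be $n$-submanifolds. The 4-tuple $(M_1,M_2,X_1,X_2)$ is \emph{realizable} if there are transverse spheres $S_1,S_2\subset S^{n+4}$, and an order on the components of $S_1\cap S_2$, such that for $i=1,2$:
\begin{enumerate}
\item $S_i\subset S^{n+4}$ is equivalent to $X_i$;
\item $S_1\cap S_2\subset S_i$, with the intersection orientation, is equivalent to $M_i$.
\end{enumerate}
The pair $(M_1,M_2)$ is \emph{realizable} if this holds for some $X_1,X_2$.
\end{definition}

For an $n$-knot $K$ put
\[
\iota(K)=\begin{cases}0&\text{if $n$ is even,}\\ \Arf(K)&\text{if $n=4m+1$,}\\ \sigma(K)&\text{if $n=4m+3$.}\end{cases}
\]
This invariant is additive under connected sum and vanishes on slice knots.

\begin{theorem}\label{main}
Let $n\ge2$, let $L_i=(K_{i1},\dots,K_{ic})$ be $n$-links for $i=1,2$, and let $X_1,X_2$ be arbitrary. The following are equivalent.
\begin{enumerate}
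\item The 4-tuple $(L_1,L_2,X_1,X_2)$ is realizable.
\item The pair $(L_1,L_2)$ is realizable.
\item $\iota(K_{1j})=\iota(K_{2j})$ for $j=1,\dots,c$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $n\ge2$. Two $n$-knots with the same $\iota$ are realized by two unknotted spheres. If $n$ is even, so are any two $n$-links with the same number of components.
\end{corollary}

For $c=1$, the equivalence of (2) and (3) is the main theorem of \cite{O1}. For odd $n$ the construction there prescribes one of the spheres and may knot the other. It gives all 4-tuples when both knots are slice, and the general case of odd $n\ge3$ is posed as a problem in \cite[Ch.~I, \S3]{O1}. Theorem \ref{main} solves that problem.

For $n=1$ Ogasa classified the realizable 4-tuples of links in \cite{O2}. Linking numbers modulo 2 enter his answer, so the bound $n\ge2$ cannot be lowered. His theorem and ours together cover links of every dimension. Pairs of connected surfaces are treated in \cite{O3}, and the invariants of band sums of link components in \cite{O4}.

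One would like to drop the assumption that the components are spheres. That would mean a classification by invariants of the two submanifolds, with no condition on $X_1$ and $X_2$. Both parts of this statement are false.

\begin{theorem}\label{general}
\begin{enumerate}
\item For $n\ge9$ there are diffeomorphic simply connected $n$-submanifolds $M_0,M_1,M_2$ such that $(M_0,M_1,T,T)$ and $(M_0,M_2,T,T)$ are realizable, but $(M_1,M_2)$ is not.
\item For $n\ge15$ there is a realizable pair $(M_1,M_2)$ of simply connected $n$-submanifolds such that the sphere $S_2$ is knotted in every realization.
\end{enumerate}
\end{theorem}

By (1), realizability is not an equivalence relation. So Problem 8.1 of \cite[Ch.~I]{O1} cannot be answered by requiring that some list of invariants agree. For arbitrary submanifolds we obtain a sufficient condition (Proposition \ref{suff}), and for simply connected ones a necessary condition (Lemma \ref{anti}), but not a characterization.

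The plan is as follows. In \S2 we compare Seifert hypersurfaces in $\R^{n+3}$, where a link falls apart into its components up to one extra knot. This replaces any use of link concordance. In \S3 we prove the sufficient condition by cancelling the extra knot against a parallel copy. The necessary condition for links is in \S4. Theorem \ref{main} is proved in \S5 and Theorem \ref{general} in \S6. From now on $n\ge2$.

\section{Seifert hypersurfaces in one more dimension}

The following relation is modelled on the passing of bands, due to Kauffman \cite{Ka} for $n=1$ and to Ogasa \cite{O1} for odd $n$.

\begin{definition}
A \emph{Seifert hypersurface} is a compact connected hypersurface $F\subset S^{n+2}$ with nonempty boundary. Regard $S^{n+2}$ as the unit sphere of $\R^{n+3}$. Frame the normal bundle of $F$ in $\R^{n+3}$ by the positive normal in $S^{n+2}$ and the radial vector. Write $F\approx F'$ if an ambient isotopy of $\R^{n+3}$ carries $F$ to $F'$, respecting the orientations, the order of the boundary components and the homotopy classes of the framings.
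\end{definition}

A \emph{band sum} of disjoint Seifert hypersurfaces $F,F'$ is their union with a 1-handle $D^1\times D^n\subset S^{n+2}$ that joins their first boundary components, is compatible with the orientations, and is otherwise disjoint from them. The new boundary component is listed first. When $F$ and $F'$ are placed in disjoint balls and the band is straight, we write $F\natural F'$. Its boundary is the connected sum $\partial F\,\#\,\partial F'$. We write $\bar F$ for $F$ with the opposite orientation.

The aim of this section is the following.

\begin{proposition}\label{compare}
Let $L_i=(K_{i1},\dots,K_{ic})$ be $n$-links with $\iota(K_{1j})=\iota(K_{2j})$ for $j\ge2$. Then there are Seifert hypersurfaces $F_i$ for $L_i$, and $G$ for some knot, such that $F_1\approx F_2\natural G$.
\end{proposition}

We need four lemmas. For a knot $K$, let $A(K)$ be a collar of $K$ in a Seifert hypersurface, with the inner boundary component listed first and $K$ second.

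\begin{lemma}\label{band}
\begin{enumerate}
\item The $\approx$-class of a band sum of $F$ and $F'$ depends only on the classes of $F$ and $F'$. In particular $\natural$ is associative, and commutative up to the order of the boundary components.
\item If $\partial G$ is a knot, then $G\natural\bar G\approx V$ for a Seifert hypersurface $V$ of the trivial knot.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{pass}
If $\iota(K)=0$, there are Seifert hypersurfaces $G_0\approx V$ such that $\partial V$ is the trivial knot and $K\#\partial G_0$ is slice.
\end{lemma}

\begin{lemma}\label{annuli}
If $\iota(K)=\iota(K')$, then $A(K)\approx A(K')$.
\end{lemma}

\begin{lemma}\label{split}
Let $F$ be a Seifert hypersurface for a link $(K_1,\dots,K_c)$. Then
\[
F\approx G\natural A(K_2)\natural\cdots\natural A(K_c)
\]
for a Seifert hypersurface $G$ of some knot.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{compare}]
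Choose Seifert hypersurfaces $F'_1$ for $L_1$ and $F_2$ for $L_2$, and let $G_1,G_2$ be given by Lemma \ref{split}. The annuli in the two decompositions agree by Lemma \ref{annuli}. Hence $F_1'\natural G_2\approx F_2\natural G_1$. Add $\bar G_2$ to both sides. By Lemma \ref{band}(2),
\[
F_1'\natural V\approx F_2\natural(G_1\natural\bar G_2),
\]
where $\partial V$ is trivial. Take $F_1=F_1'\natural V$ and $G=G_1\natural\bar G_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{band}]
(1) Shrinking $F$ radially moves it into a small ball without meeting $F'$. So the framed isotopy class of $F\sqcup F'$ in $\R^{n+3}$ depends only on the classes of $F$ and $F'$. It remains to compare two framed bands attached to the same $F\sqcup F'$.

We may make the bands thin and, as the boundary components are connected, equal near their ends. The complement of $F\sqcup F'$ is simply connected, because $F\sqcup F'$ has a spine of codimension at least three. So the core arcs are homotopic in the complement, and then isotopic by general position. A framed band with given core is determined by a normal framing of the core, whose first $n$ vectors span the band. Two such framings differ by an element of $\pi_1SO(n+2)$. This element comes from $\pi_1SO(n)$, since $n\ge2$, so it only reparametrizes the band.

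(2) Thicken $G=G\times0$ to $G\times[0,1]\subset S^{n+2}$ and take $\bar G=G\times1$. For an $n$-disc $d\subset\partial G$, put
\begin{equation}\label{parallel}
V=G\cup(d\times[0,1])\cup\bar G .
\end{equation}
This is a band sum. Its boundary also bounds the disc $(\partial G\setminus\Int d)\times[0,1]$, so it is trivial.
\end{proof}

We use two known results. The first is the \emph{unknotting theorem} \cite{L1,Sh,L4}: for $q\ge3$, a $q$-sphere in $S^{q+2}$ whose complement is homotopy equivalent to a circle is unknotted. The second is that knots of even dimension are slice \cite{Ke}, and that a knot of odd dimension $n\ge3$ is slice if its Seifert form vanishes on a summand of half rank \cite{L3}.

For $n=3$, the argument of \cite{L3} provides a contractible 4-manifold $\Delta\subset D^6$, which can be replaced by a disc. Indeed, its tubular neighbourhood $\Delta\times D^2$ is a 6-ball, and $\partial\Delta$ is unknotted in the boundary of that ball by the unknotting theorem.

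\begin{proof}[Proof of Lemma \ref{pass}]
For even $n$ take $G_0=V$ to be a disc. For odd $n$ we repeat the argument of \cite[Ch.~II, Lemma 2.3]{O1}.

Let $n=2k-1$ and $\varepsilon=(-1)^k$, and let $A$ be a Seifert matrix for $K$. The matrix $A+\varepsilon A^{\mathsf T}$ is unimodular. Since $\iota(K)=0$, the quadratic form defined by $-A$ is hyperbolic. So in a suitable basis $-A$ differs from
\[
A_0=\bigoplus\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
by an integral combination of the matrices $E_{ij}-\varepsilon E_{ji}$, where $E_{ij}$ are the matrix units.

Let $V$ be a boundary sum of punctured standard copies of $S^k\times S^k\subset S^{2k+1}$, with Seifert matrix $A_0$. It consists of a 0-handle and $k$-handles. Passing a small part of the $i$th handle through the $j$th handle changes the Seifert matrix by $\pm(E_{ij}-\varepsilon E_{ji})$, and either sign can be obtained. The passage becomes a framed isotopy in $\R^{n+3}$ if the moving part travels at a slightly larger radius. Thus we reach $G_0\approx V$ with Seifert matrix $-A$. The form $A\oplus(-A)$ vanishes on the diagonal, so $K\#\partial G_0$ is slice.
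\end{proof}

\begin{proof}[Proof of Lemma \ref{annuli}]
A knot has a unique normal framing in $S^{n+2}$ up to homotopy. Adding the radial vector frames it in $\R^{n+3}$. It suffices to show that $K$ and $K'$ are isotopic as framed submanifolds of $\R^{n+3}$.

This holds if they are concordant. In that case there is a framed cylinder in $S^{n+3}\times[0,1]$ between them. Its exterior is a simply connected relative $h$-cobordism of dimension $n+4\ge6$, so it is a product \cite{Sm}. Hence an orientation preserving diffeomorphism of $S^{n+3}$ carries one framed knot to the other, and the disc theorem gives an isotopy.

In general, let $K^-$ be the concordance inverse of $K$, and apply Lemma \ref{pass} to $K^-\#K'$. Then $K$ is concordant to $K'\#\partial G_0$. If $F'$ is a Seifert hypersurface for $K'$, then $F'\natural G_0\approx F'\natural V$. So $K'\#\partial G_0$ is framed isotopic to $K'$.
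\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Choose disjoint collars $K_j\times[0,2]\subset F$ for $j\ge2$. Outside them, choose disjoint arcs in $F$ from $K_j\times2$ to $K_1$, with tubular neighbourhoods meeting $K_j\times2$ in discs $d_j\times2$. Let $G$ be the closure of the complement in $F$ of these collars and neighbourhoods. It is connected, and its boundary is a connected sum of $K_1,\dots,K_c$, hence a knot.

Each $(K_j\setminus\Int d_j)\times[1,2]$ is a band from $G$ to $A(K_j)=K_j\times[0,1]$. The union of $G$, these bands and these annuli is $F$ with neighbourhoods of $c-1$ arcs removed. Each of these arcs runs from $K_1$ to an interior point of $F$. The union is therefore isotopic to $F$ inside $F$. Now apply Lemma \ref{band}(1).
\end{proof}

\section{A sufficient condition for the realization of 4-tuples}

The result of this section applies to arbitrary $n$-submanifolds.

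\begin{proposition}\label{suff}
Let $F_1,F_2,G$ be Seifert hypersurfaces with $F_1\approx F_2\natural G$. Suppose that $\partial G$ is a knot with $\iota(\partial G)=0$. Then $(\partial F_1,\partial F_2,X_1,X_2)$ is realizable for all $X_1,X_2$.
\end{proposition}

The proof rests on two constructions. The first generalizes Lemmas 3.2 and 3.4 of \cite[Ch.~II]{O1}.

\begin{lemma}\label{graph}
Let $F\approx F_1$. Let $\rho\colon S^{n+2}\to(0,\infty)$ be smooth, with $\rho>1$ on $F$, and put
\[
\Omega=\{rx: x\in S^{n+2},\ 0\le r<\rho(x)\},\qquad U=\Omega\cap S^{n+2}.
\]
There is an $(n+3)$-ball $D'\subset\Omega\times(-1,1)$ such that $\partial D'$ meets $U\times0$ transversely in $\partial F$, and $\partial F\subset\partial D'$ is equivalent to $\partial F_1$. Given a band attached to $\partial F$ as in a band sum, we may arrange that $D'$ meets it only in its end.

In particular, taking $\rho=2$, the 4-tuple $(\partial F_1,\partial F,T,T)$ is realizable.
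\end{lemma}

The second extends Lemma 6.1 of \cite[Ch.~II]{O1}, which uses Zeeman's theorem on 1-twist spinning \cite{Z}. We use a different twisted spinning, which leaves room for Lemma \ref{graph}.

\begin{lemma}\label{twist}
Let $F$ and $G'$ be disjoint Seifert hypersurfaces such that $F\approx F_1$ and $\partial G'$ is a slice knot. For every band sum $F'$ of $F$ and $G'$, the 4-tuple $(\partial F_1,\partial F',T,T)$ is realizable.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{suff}]
Apply Lemma \ref{pass} to $\partial G$, and replace $G$ by $G\natural G_0$ and $F_1$ by $F_1\natural V$. We may thus assume that $\partial G$ is slice.

Place $G\times[0,1]$ in a ball disjoint from $F_2$. Let $F$ be a band sum of $F_2$ and $G=G\times0$ whose band misses $G\times(0,1]$. Then $F\approx F_1$ by Lemma \ref{band}. Let $G'$ be the parallel copy $\bar G=G\times1$, and join it to $F$ by the band $d\times[0,1]$ of \eqref{parallel}, with $d$ disjoint from the first band. Call the result $F'$.

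Now $\partial F'$ is obtained by banding $\partial F_2$ to the boundary of the disc $(\partial G\setminus\Int d)\times[0,1]$. This disc misses $\partial F_2$ and meets the first band only in its end. So $\partial F'$ is isotopic to $\partial F_2$. By Lemma \ref{twist}, $(\partial F_1,\partial F_2,T,T)$ is realizable.

Finally, tie $X_i$ into $S_i$ inside a small ball that misses the other sphere, as in \cite[Ch.~II, Sublemma 3.5]{O1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{graph}]
Enlarge $F$ by an outer collar to $F^+$. Choose coordinates $(x,y_1,y_2)\in F^+\times\R^2$ near $F$, adapted to its framing, so that $U=\{y_2=0\}$.

An isotopy carrying $F_1$ to $F$ carries the unit ball to a ball $B$ with $F\subset\partial B$. The pair $(\partial B,F)$ is diffeomorphic to $(S^{n+2},F_1)$. Since the framings agree, we may turn $B$ about $F^+$ until $B=\{y_1\le0\}$ near $F$. A radial diffeomorphism $\R^{n+3}\to\Omega$ that is the identity near $F$ then puts $B$ inside $\Omega$.

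Let $\psi\colon F^+\to\R$ be a small function, negative on $\Int F$ and positive off $F$, with $0$ as a regular value. Choose $h\colon\Omega\to(-1,1)$ equal to $\psi(x)+y_1^2+y_2^2$ near the set where this expression is nonpositive, and positive elsewhere. Let $D'$ be the graph of $h|_B$. Then
\[
\partial D'\cap(U\times0)=\{y_1=y_2=0,\ \psi=0\}=\partial F .
\]
The intersection is transverse, because $dy_2$ and $d\psi$ are independent on $\partial B$. Its orientation agrees with that of $\partial F$ on all components or on none, and replacing $h$ by $-h$ reverses it. So we may assume that it agrees.

Lastly,
\[
D'\cap(U\times0)=\{x\in F,\ y_2=0,\ y_1=-\sqrt{-\psi(x)}\}.
\]
A band leaves $\partial F$ along $F^+\setminus F$ and does not meet $F$ again. If $\psi$ is small enough, it meets this set only in its end.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twist}]
\emph{Step 1: the sphere $S_2$.} Put $J=\partial G'$. Let $D$ be the ball of radius 2 in $\R^{n+3}=\R^{n+1}\times\C$, and let $O=\partial D\cap\R^{n+1}$, a trivial knot in $\partial D$. Choose a concordance $\Gamma$ from $J$ to $O$ in the shell $\{1\le|x|\le2\}$, radial near both ends.

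Choose $\varphi\colon S^{n+2}\setminus J\to S^1$ which is the angular coordinate near $J$, has $\varphi^{-1}(-1)=\Int G'$, and equals $1$ outside a closed neighbourhood of $G'$ disjoint from $F$. Let $\mu$ be the meridian of $J$ on which $\varphi$ has degree one. It is also a meridian of $\Gamma$ and of $O$. For $z\in S^1$, let $R_z$ multiply the last coordinate by $z^{\pm1}$. Choose the sign so that the orbits $z\mapsto R_zy$ in $\partial D\setminus O$ represent $\mu$.

Form
\[
\Sigma=(D\times S^1)\cup(\partial D\times D^2),
\]
gluing $(y,z)\in\partial D\times\partial D^2$ to $(R_zy,z)\in\partial D\times S^1$. The gluing map extends over $D\times S^1$, so $\Sigma\cong S^{n+4}$. The sphere $\partial D\times0$ bounds the ball
\[
P=(D\times\{-1\})\cup(\partial D\times[-1,0]).
\]
Since $R_z$ fixes $O$, we can define
\[
S_2=\overline{\{(x,\varphi(x)):x\in S^{n+2}\setminus J\}}\ \cup\ (\Gamma\times S^1)\ \cup\ (O\times D^2).
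\]
The first piece is a copy of the exterior of $J$, with boundary $J\times S^1$. The other two form a copy of $J\times D^2$. This identifies $S_2$ with $S^{n+2}$, by $(x,\varphi(x))\mapsto x$ away from $J$, and $S_2\cap P$ with $G'$. The spheres $\partial P$ and $S_2$ meet transversely. Their intersection is the trivial knot $O$ in $\partial P$ and the knot $J$ in $S_2$.

\emph{Step 2: $S_2$ is unknotted.} The hypersurface $S^{n+2}\times S^1\subset D\times S^1$ divides $Y=\Sigma\setminus S_2$ into an inner part $Y_-$ and an outer part $Y_+$. Their common boundary is
\[
Y_0=\{(x,z):x\in S^{n+2}\setminus J,\ z\ne\varphi(x)\}.
\]
The map $x\mapsto(x,-\varphi(x))$ is a homotopy equivalence $S^{n+2}\setminus J\to Y_0$. Also $Y_-\simeq S^1$, and $Y_0\to Y_-$ is a homology equivalence, being given by $-\varphi$.

Let $Q$ be the complement of $\Gamma$ in the shell, and let $Q_O=\partial D\setminus O\simeq S^1$. Then
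\[
Y_+\simeq(Q\times S^1)\cup(Q_O\times D^2).
\]
If $\lambda$ denotes the $S^1$ factor, $\pi_1Y_+$ is the quotient of $\pi_1Q\times\langle\lambda\rangle$ by the relation $\mu\lambda=1$. In this quotient $\mu$ is central, and $\mu$ normally generates $\pi_1Q$. Hence $\pi_1Y_+=\Z$, generated by $\mu$ or by $\lambda$.

In the universal cover of $Y_+$, the preimages of $Q\times S^1$ and $Q_O\times S^1$ are bundles with fibre $\R$ over $Q$ and $Q_O$. The inclusion $Q_O\to Q$ is a homology equivalence. By excision, the universal cover has the homology of the preimage of $Q_O\times D^2$, which is contractible. So $Y_+\simeq S^1$.

The generator of $H_1(Y_0)$ maps to $\mu\lambda=1$ in $\pi_1Y_+$, so $Y_0\to Y_+$ is null-homotopic. Thus $Y$ is homotopy equivalent to the wedge of $Y_+$ and the mapping cone of $Y_0\to Y_-$. This cone is acyclic and simply connected. Hence $Y\simeq S^1$, and the unknotting theorem applies because $n+2\ge4$.

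\emph{Step 3: the sphere $S_1$.} Choose $\rho$ with $\rho>1$ on $F$ and $\rho<1$ on the chosen neighbourhood of $G'$. Take $\max\rho$ so close to $1$ that $\Omega$ lies in $D$ and misses $\Gamma$. Then
\[
S_2\cap(\Omega\times S^1)=U\times\{1\}.
\]
Identify $(S^1\setminus\{-1\},1)$ with $((-1,1),0)$. Lemma \ref{graph} gives a ball $D'$ disjoint from $P$. Its boundary meets $S_2$ in $\partial F$, and $\partial F\subset\partial D'$ is equivalent to $\partial F_1$. The band $D^1\times D^n\subset S_2$ of $F'$ meets $D'\cup P$ only in its ends. Orient $\partial P$ so that its intersection with $S_2$ is $J$ with the given orientation.

Choose a tubular neighbourhood $S_2\times\R^2$ in which $\partial D'\cup\partial P$ is $(\partial F\cup J)\times\R^2$. Thicken the band slightly in the $\R^2$ direction, to a 1-handle $D^1\times D^{n+2}$. The union of $D'$, this handle and $P$ is an $(n+3)$-ball. Let $S_1$ be its boundary, an unknotted sphere.

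Then $S_1$ meets $S_2$ transversely in $\partial F'$. The pair $(S_1,\partial F')$ is the connected sum of $(\partial D',\partial F)$ and $(\partial P,O)$, so it is equivalent to $(S^{n+2},\partial F_1)$.
\end{proof}

\section{A necessary condition for the realization of pairs of links}

\begin{proposition}\label{nec}
If a pair of $n$-links $L_i=(K_{i1},\dots,K_{ic})$ is realizable, then $\iota(K_{1j})=\iota(K_{2j})$ for every $j$.
\end{proposition}

For knots this is proved in \cite[Ch.~II, \S\S4--5]{O1} by intersecting Seifert hypersurfaces of the two spheres. That construction involves all components at once, so we need another way to isolate one of them.

We first fix notation, which is used again in \S6. Let $S_1,S_2$ meet transversely in $M$, where $H^1(M;\Z)=0$. Choose tubular neighbourhoods $S_i\times D^2$ that meet in $M\times D^2\times D^2$. Let $N$ be their union, $C$ the closure of $S^{n+4}\setminus N$, and $E_i$ the exterior of $M$ in $S_i$. Then
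\begin{equation}\label{boundary}
\partial C=(E_1\times S^1)\cup_{M\times S^1\times S^1}(E_2\times S^1).
\end{equation}
The meridian of either sphere is the meridian of $M$ in the other.

We use two facts about the Kervaire invariant in dimension $2k$, with $k$ odd.
\begin{enumerate}
\item[(a)] The Arf invariant of a $(2k-1)$-knot is the Kervaire invariant of a Seifert hypersurface, with the stable framing induced from the ambient sphere \cite{L2}.
\item[(b)] The Kervaire invariant is an invariant of Wu bordism \cite{B,Bn}. In particular, let $Z^{2k}=\partial W$ be stably framed, and let $\nu\colon(W,Z)\to(BO,*)$ classify the stable normal bundle of $W$ with the framing of $Z$. If $\nu$ pulls the universal Wu class $v_{k+1}$ back to zero in $H^{k+1}(W,Z;\Z/2)$, then $Z$ has Kervaire invariant zero.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{nec}]
We may assume $n=2k-1\ge3$. Let $K$ be the $j$th component of $M$. The other components have $H^1=0$, so a map $S_i\setminus K\to S^1$ of degree one on the meridian can be made constant near them. Hence $K$ has a Seifert hypersurface $F_i\subset E_i$ missing the other components. In \eqref{boundary}, the copies $F_1\times1$ and $F_2\times1$ fit together to form a closed submanifold
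\[
Z=F_1\cup_K\bar F_2\subset\partial C
\]
of codimension two.

The two pieces have evident normal framings, and these can be matched along $K$ because $H^1(K;\Z)=0$. So $Z$ is stably framed. As $F_i$ lies in a disc in $S_i$, the stable framing restricts on $F_i$ to the usual one, up to a reflection.

If $k$ is even, the signature theorem and Novikov additivity give
\[
0=\sigma(Z)=\sigma(F_1)-\sigma(F_2)=\sigma(K_{1j})-\sigma(K_{2j}).
\]

Let $k\ge3$ be odd. By (a), the Kervaire invariant of $Z$ is $\Arf(K_{1j})+\Arf(K_{2j})$. The Mayer--Vietoris sequence and Alexander duality give
\[
H^2(N)\cong H^1(M)=0,\qquad H^4(C)\cong H_{n-1}(N)\cong H_{n-2}(M)=0,
\]
with coefficients $\Z$ or $\Z/2$. The first equality shows that $H^2(C;\Z)\to H^2(\partial C;\Z)$ is onto. So the Pontryagin--Thom map $\partial C\to S^2=\mathbb{CP}^1$ of $Z$ extends to a map $u\colon C\to\mathbb{CP}^r$ for large $r$. The transverse preimage of a hyperplane is a manifold $W$ with $\partial W=Z$. Its stable normal bundle, with the framing of $Z$, is induced from the Hopf line bundle by $u\colon(W,Z)\to(\mathbb{CP}^r,*)$.

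Let $x$ generate $H^2(\mathbb{CP}^r;\Z/2)$. The total Wu class for this normal bundle satisfies $Sq\,v=(1+x)^{-1}$, so
\[
v=1+x+x^3+x^7+\cdots .
\]
Since $k+1\ge4$, the class $v_{k+1}$ is a multiple of $x^3$, possibly zero. Now $u^*x^3\in H^6(W,Z;\Z/2)$ is the product of the relative class $u^*x$ and the absolute class $u^*x^2$. The latter is restricted from $H^4(C;\Z/2)=0$. By (b), $Z$ has Kervaire invariant zero.
\end{proof}

\section{A necessary and sufficient condition for the realization of 4-tuples of links}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) implies (2) by definition, and (2) implies (3) by Proposition \ref{nec}.

Assume (3). Proposition \ref{compare} gives $F_1\approx F_2\natural G$, where $\partial F_i=L_i$ and $\partial G$ is a knot. By Lemma \ref{graph}, the pair $(L_1,L_2\#\partial G)$ is realizable, with $\partial G$ tied into the first component. Proposition \ref{nec} applied to this pair gives
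\[
\iota(K_{11})=\iota(K_{21})+\iota(\partial G).
\]
Hence $\iota(\partial G)=0$, and Proposition \ref{suff} gives (1).
\end{proof}

\section{Intersectional pairs of submanifolds}

Here we prove Theorem \ref{general}. Cohomology has complex coefficients unless others are shown.

Let $M$ be a simply connected $n$-submanifold with exterior $E$. Write $\partial E=M\times S^1$, and let $m$ be the generator of $H^1(S^1)$. For $k\le n-1$ and $a\in H^k(M)$, Alexander duality gives a unique $\hat a\in H^{k+1}(E)$ whose restriction to $\partial E$ has the form
\[
a\times m+\ell(a)\times1 .
\]
Every class of $H^{k+1}(E)$ arises in this way. This defines an operator $\ell\colon H^k(M)\to H^{k+1}(M)$. Up to sign, $\langle\ell(a),y\rangle$ is the linking number of the cycle Poincar\'e dual to $a$ with a push-off of $y$.

Suppose now that $M=S_1\cap S_2$, with the notation of \S4. Let $\ell_i$ be the operator of $M\subset S_i$, and let $m_i$ be the class dual to the meridian of $S_i$. The exterior of $S_2$ is $Y=C\cup(E_1\times D^2)$. For any local system $\mathcal L$ on $Y$ there is an exact sequence
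\begin{equation}\label{exact}
H^j(Y;\mathcal L)\to H^j(C;\mathcal L)\xrightarrow{\ I\ }H^{j-1}(E_1;\mathcal L)\to H^{j+1}(Y;\mathcal L),
\end{equation}
where $I(c)$ is the coefficient of $m_1$ in the restriction of $c$ to $E_1\times S^1$. For constant coefficients and $j\ge2$, the map $I$ is an isomorphism.

\begin{lemma}\label{anti}
Let $a\in H^k(M)$ with $k\le n-2$, and let $c\in H^{k+2}(C)$ satisfy $I(c)=\hat a$. Then
\[
c|_{E_1\times S^1}=\hat a\times m_1-\widehat{\ell_2a}\times1,\qquad \ell_1\ell_2a+\ell_2\ell_1a=0,
\]
where the hats refer to $E_1$.
\end{lemma}

\begin{proof}
Write $c|_{E_1\times S^1}=\hat a\times m_1+\hat b\times1$. Write $a',b'$ for the corresponding classes of $M$ obtained from $E_2\times S^1$. Restricting to $M\times S^1\times S^1$ from the two sides gives
\[
a\,m_2m_1+(\ell_1a)m_1+b\,m_2+\ell_1b=a'm_1m_2+(\ell_2a')m_2+b'm_1+\ell_2b'.
\]
Hence $a'=-a$, $b=-\ell_2a$, $b'=\ell_1a$ and $\ell_1b=\ell_2b'$.
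\end{proof}

Let $P_j$ be the standard $S^j\times S^{n-j}\subset S^{n+1}\subset S^{n+2}$. In $S^{n+1}$ it bounds the two Seifert hypersurfaces
\[
H_j=S^j\times D^{n-j+1},\qquad H_j'=D^{j+1}\times S^{n-j},
\]
both oriented to have boundary $P_j$. Each can be isotoped into a thin neighbourhood of any unknotted sphere of the dimension of its core.

\begin{proof}[Proof of Theorem \ref{general}(1)]
Let $M_0=P_2\#P_3\#P_4$. It bounds both $H_2'\natural H_3\natural H_4$ and $H_2\natural H_3'\natural H_4$.

Place $H_2'$ and $H_3$ disjointly so that their cores $S^{n-2}$ and $S^3$ form a Hopf link, and put $H_4$ in a separate ball. Let $M_1$ be the boundary of a band sum of the three. Similarly, place $H_3'$ and $H_4$ along a Hopf link $S^{n-3}\sqcup S^4$, put $H_2$ in a separate ball, and let $M_2$ be the boundary of a band sum. By Lemmas \ref{band} and \ref{graph}, the 4-tuples $(M_0,M_i,T,T)$ are realizable for $i=1,2$.

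For $n\ge9$, the groups $H^2$, $H^3$ and $H^4$ of these manifolds are one-dimensional. The linking numbers show that the operator of $M_1$ is nonzero on $H^2$ and zero on $H^3$. The operator of $M_2$ is zero on $H^2$ and nonzero on $H^3$. So under any identification of $M_1$ with $M_2$ we have $\ell_2\ell_1\ne0$ and $\ell_1\ell_2=0$ on $H^2$. By Lemma \ref{anti}, $(M_1,M_2)$ is not realizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
\emph{Step 1: the pair.} Now let $M_0=P_2\#P_3\subset S^{n+1}$. Let $M_2$ be the boundary of a band sum of $H_2'$ and $H_3$ placed along a Hopf link. As before, $(M_0,M_2)$ is realizable, and the operator of $M_2$ is nonzero on the one-dimensional space $H^2$.

The exterior $E_0$ of $M_0$ is homotopy equivalent to the suspension of $S^{n+1}\setminus M_0$. Thus
\[
E_0\simeq S^1\vee S^3\vee S^4\vee S^{n-2}\vee S^{n-1}.
\]
Let $t$ generate $\pi_1E_0$. Attach a trivial 7-handle to $S^{n+2}\times[0,1]$ inside $E_0\times1$, and let $w$ be the resulting class in $\pi_7$. Then attach an 8-handle, away from $M_0\times1$, along
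\[
\nu+(2-t)w ,
\]
where $\nu\in\pi_7(S^4)$ is the Hopf map. This class is represented by an embedded sphere because $n\ge15$, and the normal bundle is trivial because $\pi_6SO=0$.

In the ambient manifold the attaching sphere is homologous to $w$. The trace of the two handles is therefore a simply connected $h$-cobordism, and so it is $S^{n+2}\times[0,1]$. In it, $M_0\times[0,1]$ is a concordance from $M_0$ to an $n$-submanifold $M_1$.

The pair $(M_1,M_2)$ is realizable, by the construction of \cite[Ch.~II, Lemma 3.3]{O1}. Namely, take a realization of $(M_0,M_2)$, and view the concordance as $\Gamma\subset S_1\times[0,1]$, with $M_1$ at level $0$ and a product near the ends. In $S_1\times D^2$, replace the part $M_0\times D^2$ of $S_2$ by $\{(x,z):(x,|z|)\in\Gamma\}$.

\emph{Step 2: the exterior $E$ of $M_1$.} The exterior of the concordance is $E_0\cup e^7\cup e^8$ up to homotopy. It is also obtained from $E$ by attaching cells of dimensions $n-5$ and $n-4$, both at least $10$. So in degrees at most $8$ we may compute the cohomology of $E$, with local coefficients and products, from
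\[
S^3\vee\bigl((S^1\vee S^4\vee S^7)\cup_{\nu+(2-t)w}e^8\bigr).
\]

Put $\Lambda=\C[t^{\pm1}]$. For $\omega\in\C^*$, let $\C_\omega$ be the local system on which $t$ acts by $\omega$. The cells give $H^3(E;\Lambda)=\Lambda\alpha$ and $H^4(E;\Lambda)=\Lambda\beta$. Setting $t=\omega$ gives generators $\alpha_\omega,\beta_\omega$ of the corresponding groups with coefficients $\C_\omega$. Whenever $\omega\omega'=2$, we have
\begin{equation}\label{products}
\alpha_\omega\beta_{\omega'}=0,\qquad \beta_\omega\beta_{\omega'}\ne0 .
\end{equation}
The first holds because $S^3$ is a wedge summand. For the second, collapse $S^3$ and $S^7$ to obtain a map to $S^1\vee\mathbb{HP}^2$. There the product is a nonzero multiple of the cochain dual to the 8-cell. Its pull-back is nonzero in $H^8(E;\C_2)$, since the coboundary from degree 7 to degree 8 is multiplication by $2-t$, which vanishes on $\C_2$.

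\emph{Step 3: $S_2$ is knotted.} Suppose that $(M_1,M_2)$ is realized with $S_2$ unknotted. Then $Y\simeq S^1$, and the local systems above extend from $E_1=E$ to $Y$. By \eqref{exact}, $I$ is an isomorphism for all of them when $j\ge2$.

So there is $c\in H^4(C;\Lambda)$ whose restriction to $E\times S^1$ is
\[
\alpha\times m_1+p(t)\,\beta\times1
\]
for some $p\in\Lambda$. Setting $t=1$ and using Lemma \ref{anti} shows that $p(1)\ne0$, because $\ell_2$ is nonzero on $H^2$. We can therefore choose $\omega,\omega'$ with $\omega\omega'=2$ and $p(\omega)p(\omega')\ne0$.

Let $c_\omega$ and $c_{\omega'}$ be the reductions of $c$. By \eqref{products}, their product in $H^8(C;\C_2)$ restricts on $E\times S^1$ to
\[
p(\omega)p(\omega')\,\beta_\omega\beta_{\omega'}\times1\ne0 .
\]
Thus $c_\omega c_{\omega'}$ is a nonzero class in the kernel of $I$. This is a contradiction.
\end{proof}

\end{document}
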